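\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ucv}{\rightrightarrows}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing discount with diffusion and a defect]
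{Vanishing discount selection and its failure for local perturbations
of periodic second-order Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discounted Hamilton--Jacobi equations on $\R^d$ with a
possibly degenerate periodic diffusion and Hamiltonian $G=H-V$, where $H$
is periodic and convex and $V$ is a short-range potential of arbitrary
sign. When the critical value of $G$ exceeds the minimum of the periodic
effective Hamiltonian, we prove that the discounted solutions either
converge to a critical solution, which we characterize, or tend to
$-\infty$. The second alternative can occur only at one explicit
threshold. For nondegenerate diffusions and Tonelli Hamiltonians in
dimension $d\ge2$, we prove convergence up to additive constants for every
$V=O(|x|^{-2})$, with no condition on the critical values. In the
remaining regime the selection principle is false. We construct a smooth
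planar equation with a degenerate scalar diffusion, a quadratic
Hamiltonian and an arbitrarily small compactly supported $V\ge0$, whose
discounted solutions are uniformly bounded and do not converge, even up to
constants. We also give a nondegenerate counterexample on the line.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the behavior, as $\lambda\to0^+$, of the bounded
viscosity solution $u_G^\lambda$ of
\[
 \lambda u-\tr\big(A(x)D^2u\big)+G(x,Du)=c(G)\qquad\hbox{in $\R^d$.}
\]
The diffusion matrix $A\ge0$ is periodic and is allowed to degenerate or
to vanish. The Hamiltonian is $G=H-V$, where $H$ is periodic in space and
convex in the momentum, and the potential $V$ tends to zero at infinity.
The critical value $c(G)$ is the infimum of the levels at which the
undiscounted equation has a bounded subsolution. We ask whether the
discount still singles out one critical solution once the defect $V$ is
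placed in the periodic medium.

Without the defect it does. This was proved in \cite{DFIZ} for $A=0$, in
\cite{MT} for $A=a(x)I$, and in \cite{IMT} for general convex degenerate
elliptic equations. Convexity cannot be dropped \cite{Z}.

For first-order equations in the whole space, convergence was obtained in
\cite{IS,TZ} under conditions that localize the minimizing dynamics, and
in \cite{BK} for mechanical Hamiltonians. Compactly supported
perturbations of periodic Hamiltonians, which also arise in homogenization
with defects \cite{ALB,CLS}, were studied for $A=0$ and $d=1$ by Capuzzo
Dolcetta and Davini \cite{CDD}. The closest work to ours is that of Davini
\cite{D}, where $A=0$ and $d$ is arbitrary. Convergence is proved there
for compactly supported $V\le0$. For $V\ge0$ it is proved when the
periodic selected solution has zero average against all periodic Mather
measures.

For uniformly elliptic equations with decaying potentials, the generalized
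principal eigenvalue and the solutions at that level are the subject of a
criticality theory; see \cite{Ich,CI}. We know of no selection theorem for
local perturbations of periodic second-order equations.\smallskip

Let $c_f$ be the free critical value, defined through subsolutions that
need not be bounded. Then $c_f(H)$ is the infimum of the effective
Hamiltonian $\overline H$, and $c(G)=\max\{c_f(G),c(H)\}$; see
Proposition~\ref{prop:critical}. As in \cite{CDD}, there are three
regimes:
\begin{gather*}
 \hbox{(I)}\ \ c(G)>c(H),\qquad\quad
 \hbox{(II)}\ \ c(G)=c(H)>c_f(H),\\
 \hbox{(III)}\ \ c(G)=c(H)=c_f(H).
\end{gather*}

Our first main result settles regimes (I) and (II) for every dimension,
every diffusion and every sign of $V$ (Theorems~\ref{thm:gap}
and~\ref{thm:drift}). In regime (I) the discounted solutions converge, and
no decay rate is required of $V$. In regime (II) we assume that $V$ has an
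integrable radial majorant. The solutions then converge if there is a
bounded critical subsolution, and tend to $-\infty$ otherwise. The limit
is the largest subsolution that satisfies the Mather constraints and, in
regime (II), lies asymptotically below the periodic selected solution far
out in a half-space. In particular, for such potentials,
\begin{equation}\tag{$*$}\label{eq:intro}
 c_f(G)\ne c(H)\quad\Longrightarrow\quad
 u_G^\lambda\ \hbox{converges locally uniformly.}
\end{equation}
Replacing $H(x,p)$ by $H(x,P+p)$ leaves $c_f(G)$ unchanged and turns
$c(H)$ into $\overline H(P)$. Thus \eqref{eq:intro} gives the convergence
of the discounted correctors of the defect problem for all slopes $P$
outside a single level set of $\overline H$.

The second main result concerns nondegenerate diffusions and Tonelli
Hamiltonians in dimension $d\ge2$. For every $V=O(|x|^{-2})$, the
functions $u_G^\lambda-u_G^\lambda(0)$ converge in all three regimes
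(Theorem~\ref{thm:elliptic}). The normalization is necessary, since
$u_G^\lambda(0)$ may tend to $+\infty$ or to $-\infty$ for a compactly
supported $V$.

The third main result shows that in regime (III) the selection principle
fails for degenerate diffusions (Theorem~\ref{thm:counter}). The example
is a smooth equation on $\TT^2$ of the type treated in \cite{MT}, lifted
to the plane and perturbed by an arbitrarily small compactly supported
$V\ge0$. Its discounted solutions are uniformly bounded, and no choice of
additive constants makes them converge. Hence the second-order version of
the convergence question raised in \cite{D} has a negative answer. The two
convergence theorems of \cite{D} do extend to all diffusions, with blow-up
as a new alternative (Theorem~\ref{thm:sign}), and the example shows that
the zero-average hypothesis cannot be removed from this extension. A
further example shows that Theorem~\ref{thm:elliptic} is false for $d=1$.
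Both examples use the diffusion in an essential way. For $A=0$ we decide
regime (III) only in the cases covered by
Theorem~\ref{thm:sign}.\smallskip

Two tools of the first-order theory are lost when $A\ne0$. The minimum of
two subsolutions is no longer a subsolution, and the level $c(G)$ may
carry no bounded subsolution. We replace minima by slowly varying
nonlinear interpolations, whose profile may depend on $\lambda$; concave
truncations of subsolutions are familiar from ergodic problems in the
whole space, see \cite{BM}. We replace discounted measures by a separation
argument in the spirit of \cite{Go,IMT}. It is a dual form of the
decomposition into retained and escaping mass in
\cite[Proposition~3.3]{D}. The argument produces an auxiliary function,
and adding a multiple of order $\lambda$ of that function turns an
admissible critical subsolution into a subsolution of the discounted
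equation.

The planar counterexample rests on a competition of scales. The medium
contains a cheap diffusive strip, in which the controlled process falls
back on the defect unless it starts at a distance much larger than
$\lambda^{-1/2}$. It also contains slow deterministic lanes along which
the process can be carried away. Their speeds are lacunary, so that such a
distance can be reached at small cost for some values of $\lambda$ and not
for others.\smallskip

Section~\ref{sec:prelim} contains the assumptions and the general tools.
Regimes (I) and (II) are treated in Sections~\ref{sec:gap}
and~\ref{sec:drift}. Section~\ref{sec:sign} deals with potentials of
constant sign and Section~\ref{sec:elliptic} with nondegenerate
diffusions. The counterexamples are built in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}

Periodic means $\Z^d$--periodic. We write
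$\langle x\rangle:=(1+|x|^2)^{1/2}$ and use $\ucv$ for locally uniform
convergence in $\R^d$, also when the limit is $\pm\infty$. We denote by
$\cD$ the space of smooth functions on $\R^d$ that are bounded together
with their first and second derivatives. We set
\[
 \cH[u]:=-\tr(A(x)D^2u)+H(x,Du),\qquad \cG[u]:=\cH[u]-V(x).
\]
Solutions, subsolutions and supersolutions are always \emph{globally
Lipschitz} functions, and inequalities such as $\cG[w]\le f$ are meant in
the viscosity sense. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $A=\sigma\sigma^T$ for a periodic Lipschitz matrix field
$\sigma$.
\item[(H2)] $H$ is continuous, periodic in $x$, and convex and superlinear
in $p$.
\item[(H3)] $V$ is continuous and $V(x)\to0$ as $|x|\to\infty$.
\item[(H4)] For $0<\lambda\le1$, the equations $\lambda u+\cH[u]=0$ and
$\lambda u+\cG[u]=0$ have bounded solutions with a Lipschitz constant
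independent of $\lambda$.
\end{itemize}
For $A=0$, (H4) follows from coercivity. For arbitrary $A$ it holds, by
\cite{AT}, if $V$ is Lipschitz and there are $m>1$ and $\Lambda\ge1$ with
\begin{gather*}
 \Lambda^{-1}|p|^m-\Lambda\le H(x,p)\le\Lambda(|p|^m+1),\\
 |H(x,p)-H(y,p)|\le\Lambda(|p|^m+1)|x-y|.
\end{gather*}
By (H2), on each set $\R^d\times B_K$ the function $H$ is uniformly
continuous, and Lipschitz in $p$. Every statement about $\cG$ applies to
$\cH$ by taking $V=0$.

\subsection{Operations on subsolutions}

We begin with a regularization lemma. For scalar diffusions, compare the
commutation lemma of \cite{MT}.

\begin{lemma}\label{lem:smooth}
Let $w$ be $K$--Lipschitz on $\R^d$ and satisfy $\cG[w]\le f$ in an open
set $\Omega$, where $f$ is bounded and uniformly continuous. For every
$\eps>0$ there is a smooth $K$--Lipschitz function $w_\eps$, with bounded
second derivatives, such that $\|w_\eps-w\|_\infty\le\eps$ and
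$\cG[w_\eps]\le f+\eps$ at distance greater than $\eps$ from
$\R^d\setminus\Omega$. If $w-P\cdot x$ is periodic, so is
$w_\eps-P\cdot x$.
\end{lemma}

\begin{proof}
Absorbing $V$ into $f$, we may work with $\cH$. The function
$w^\tau(x):=\sup_y\{w(y)-|x-y|^2/(2\tau)\}$ is $K$--Lipschitz and tends to
$w$ uniformly as $\tau\to0$. Moreover $N:=D^2w^\tau+\tau^{-1}I$ is a
nonnegative matrix-valued measure. Let a smooth $\varphi$ touch $w^\tau$
from above at $x$, and let $y$ attain the supremum, so that
$|x-y|\le2K\tau$. We apply the theorem on sums \cite[Theorem~3.2]{CIL} to
$w(y')-\varphi(x')-|x'-y'|^2/(2\tau)$. It gives matrices $Y$ and
$X\le D^2\varphi(x)$ with $(D\varphi(x),Y)\in\overline J^{2,+}w(y)$ and
\[
 \tr(A(y)Y)-\tr(A(x)X)\le3\tau^{-1}|\sigma(x)-\sigma(y)|^2\le C\tau .
\]
Hence, for small $\tau$, we have $\cH[w^\tau]\le f+\eps/2$ at distance
greater than $\eps/2$ from $\R^d\setminus\Omega$. Fix such a $\tau$. By
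Alexandrov's theorem, and since the singular part of $N$ is nonnegative,
in that region
\[
 \tr(AN)\ge g:=H(\cdot,Dw^\tau)-f-\eps/2+\tau^{-1}\tr A
\]
in the sense of measures. The function $g$ is bounded.

Let $\rho_\eta$ be a standard mollifier supported in $B_\eta$. For
$|x-y|\le\eta<1$, Young's inequality and (H1) give
$A(x)\ge(1-\sqrt\eta)A(y)-C\eta^{3/2}I$. Since $w^\tau$ is Lipschitz,
$\tr(N*\rho_\eta)\le C(\eta^{-1}+\tau^{-1})$. Therefore
\[
 \tr\big(A\,(N*\rho_\eta)\big)\ge(1-\sqrt\eta)\,g*\rho_\eta
 -C\eta^{3/2}(\eta^{-1}+\tau^{-1}).
\]
Jensen's inequality and the uniform continuity of $H$, $f$ and $A$ now
show that $w_\eps:=w^\tau*\rho_\eta$ works for small $\eta$. Both
regularizations commute with translations and with the addition of
constants, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\lambda>0$ and let $f$ be continuous on $\R^d$. Suppose that
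$\lambda w+\cG[w]\le f\le\lambda v+\cG[v]$ in an open set $\Omega$, that
$w\le v$ outside $\Omega$, and that $w-v$ is bounded from above. Then
$w\le v$.
\end{lemma}

\begin{proof}
Otherwise there is $m>0$ such that, for small $\eta>0$, the maximum of
$w-v-\eta\langle x\rangle$ exceeds $m$. It is attained only on a compact
subset of $\Omega$. Apply Lemma~\ref{lem:smooth} in a bounded neighborhood
of that set. Testing $v$ with $w_\eps-\eta\langle x\rangle$ at a maximum
point of their difference gives $\lambda(w-v)\le\eps+C\eta$ there. This is
impossible when $\eps$ and $\eta$ are small.
\end{proof}

The next lemma is our substitute for taking minima. We put
$C_K:=1+4K^2\|A\|_\infty$.

\begin{lemma}\label{lem:glue}
Let $w_0,w_1$ be $K$--Lipschitz and satisfy $\cG[w_i]\le f_i$ in $\R^d$,
with $f_i$ bounded and uniformly continuous. Let $\Theta\in C^2(\R)$
satisfy $0\le\Theta'\le1$. Then $w:=w_0+\Theta(w_1-w_0)$ satisfies
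\[
 \cG[w]\le(1-\Theta')f_0+\Theta'f_1+C_K|\Theta''|,
\]
where $\Theta'$ and $\Theta''$ are evaluated at $w_1-w_0$. In particular,
subsolution inequalities pass to convex combinations.
\end{lemma}

\begin{proof}
If the $w_i$ are smooth and $q:=Dw_1-Dw_0$, then
\begin{equation}\label{eq:chain}
\begin{aligned}
 Dw&=(1-\Theta')Dw_0+\Theta'Dw_1,\\
 D^2w&=(1-\Theta')D^2w_0+\Theta'D^2w_1+\Theta''q\otimes q,
\end{aligned}
\end{equation}
and the claim follows from the convexity of $H$. The general case follows
from Lemma~\ref{lem:smooth} and the stability of viscosity subsolutions.
\end{proof}

\subsection{Critical values and the periodic selected solution}

Let $c(G)$ be the infimum of the $a\in\R$ for which $\cG[w]\le a$ holds
for some bounded $w$. Dropping boundedness gives the free critical value
$c_f(G)$. The values $c(H)$ and $c_f(H)$ are defined in the same way. For
$P\in\R^d$, let $\overline H(P)$ be the infimum of the $a$ for which
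$\cH[w]\le a$ holds for some $w$ with $w-P\cdot x$ periodic. By (H4) and
Lemma~\ref{lem:comparison}, the equations
\[
 \lambda u+\cG[u]=c(G),\qquad \lambda u+\cH[u]=c(H)
\]
have unique bounded solutions $u_G^\lambda$ and $u_H^\lambda$, and these
are equi--Lipschitz. Solutions and subsolutions of $\cG[u]=c(G)$ are
called \emph{critical}. Accumulation points are always taken for locally
uniform convergence as $\lambda\to0^+$.

\begin{prop}\label{prop:critical}
The following properties hold.
\begin{itemize}
\item[(i)] $c(H)=\overline H(0)$ and $c_f(H)=\inf\overline H\le c_f(G)$.
\item[(ii)] If $a>\max\{c_f(G),\overline H(P)\}$, there is a smooth $\psi$
with $\psi-P\cdot x$ bounded and $\cG[\psi]\le a$.
\item[(iii)] $c(G)=\max\{c_f(G),c(H)\}$.
\item[(iv)] If $c(G)=c_f(G)$, then $\lambda u_G^\lambda\ucv0$, and every
accumulation point of $u_G^\lambda-u_G^\lambda(0)$ is a critical solution.
\end{itemize}
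\end{prop}

\begin{proof}
(i). Let $\cG[w]\le a$, and let $w_n$ be the average of $w(\cdot+z)-w(z)$
over $z\in\{1,\dots,n\}^d$. The corresponding averages of $V(\cdot+z)$
tend to zero. By Lemma~\ref{lem:glue} and stability, a locally uniform
limit $\bar w$ of a subsequence satisfies $\cH[\bar w]\le a$. Since
$Dw_n(\cdot+e_i)-Dw_n=O(1/n)$, the function $\bar w-P\cdot x$ is periodic
for some $P$, and $P=0$ if $w$ is bounded. Hence
$\inf\overline H\le c_f(G)$ and $\overline H(0)\le c(G)$. For $V=0$ the
reverse inequalities are obvious.

(ii). Choose $a'$ with $\max\{c_f(G),\overline H(P)\}<a'<a$. There are
$w_1$ with $\cG[w_1]\le a'$ and $w_0$ with $w_0-P\cdot x$ periodic and
$\cH[w_0]\le a''<a'$. Thus $\cG[w_0]\le a''-V\le a'$ outside a ball. Apply
Lemma~\ref{lem:glue} with a bounded $\Theta$ such that $\Theta'=1$ on the
range of $w_1-w_0$ over that ball and $C_K|\Theta''|\le(a-a')/2$. Then
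regularize by Lemma~\ref{lem:smooth}.

(iii). One inequality is (ii) with $P=0$. The other follows from the proof
of (i) and from $c(G)\ge c_f(G)$.

(iv). If $w\le0$ is bounded and $\cG[w]\le c(G)+\eps$, comparison gives
$u_G^\lambda\ge w-\eps/\lambda$. Comparison with constants bounds
$\lambda u_G^\lambda$. Hence any accumulation value $\theta$ of
$\lambda u_G^\lambda(0)$ is finite and nonnegative. Along a subsequence,
$u_G^\lambda-u_G^\lambda(0)$ tends to a solution of $\cG[u]=c(G)-\theta$.
Thus $\theta\le c(G)-c_f(G)=0$.
\end{proof}

The functions $u_H^\lambda$ are periodic. The proof of (iv), with $c(H)$
in place of $c_f(G)$, yields a periodic solution of $\cH[u]=c(H)$, and
comparison with it bounds $u_H^\lambda$ uniformly. By \cite{DFIZ,MT,IMT},
$u_H^\lambda$ converges uniformly to a periodic solution $u_H^0$. Here is
a short proof under our hypotheses. Let $u$ be an accumulation point, and
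choose $t$ with $\|u-u_H^t\|_\infty\le\eps$. For $\lambda<t$, the function
$(1-\lambda/t)u+(\lambda/t)u_H^t-\eps$ is a subsolution of the equation
for $u_H^\lambda$, by Lemma~\ref{lem:glue}. So every accumulation point
lies above $u-\eps$, and all of them coincide.

\subsection{Mather measures and loss of mass}

From now on we add a constant to $H$ so that $c(G)=0$. Then $c(H)\le0$.

We denote by $\Mis(G)$ the set of Borel probability measures $\mu$ on
$\R^d$ such that $\int\cG[\chi]\,d\mu\ge c(G)$ for every $\chi\in\cD$.
Likewise, $\Mis(H)$ is the set of probability measures $\nu$ on $\TT^d$
such that $\int\cH[\chi]\,d\nu\ge c(H)$ for every smooth periodic $\chi$.
This is the dual description of projected Mather measures, see
\cite{Go,IMT}, and it is the only one we use. The set $\Mis(G)$ may be
empty. Applying Lemma~\ref{lem:smooth} to the discounted solutions gives
\begin{equation}\label{eq:constraint}
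 \int u_G^\lambda\,d\mu\le0\quad(\mu\in\Mis(G)),\qquad
 \int u_H^0\,d\nu\le0\quad(\nu\in\Mis(H)).
\end{equation}
For a continuous function $w$ bounded from below, we consider the
constraints
\begin{equation}\tag{M}\label{eq:M}
 \int_{\R^d}w\,d\mu\le0\qquad\hbox{for every $\mu\in\Mis(G)$.}
\end{equation}
If the $u_G^\lambda$ have a common lower bound, their accumulation points
satisfy \eqref{eq:M}, by \eqref{eq:constraint} and Fatou's lemma.

\begin{lemma}\label{lem:dual}
Let $f\in C_b(\R^d)$ satisfy \eqref{eq:M}. If $c(G)=c(H)$, assume also
that $\limsup_{|x|\to\infty}(f-g)\le0$ for a continuous periodic $g$ with
$\int g\,d\nu\le0$ for every $\nu\in\Mis(H)$. Then for every $\eps>0$
there are $t>0$ and $\chi\in\cD$ such that
\[
 \cG[\chi]\le-t(f-\eps)\qquad\hbox{in $\R^d$.}
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $h\in C_b(\R^d)$ such that
$h\ge s\,\cG[\chi]$ for some $s>0$ and $\chi\in\cD$. It is a convex cone
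with nonempty interior, stable under the addition of nonnegative
functions. Suppose that $\eps-f\notin\mathcal C$. The Hahn--Banach theorem
gives a positive linear functional $\ell$ with
\[
 \ell(1)=1,\qquad \ell(f)\ge\eps,\qquad
 \ell(\cG[\chi])\ge0\quad\hbox{for every $\chi\in\cD$.}
\]
Let $\eta_R:=\eta(\cdot/R)$, where $\eta\in C_c^\infty(\R^d;[0,1])$ equals
one on $B_1$. The restriction of $\ell$ to $C_c(\R^d)$ is a finite measure
$\mu$, and $\ell(h)=\int h\,d\mu+\ell_\infty(h)$ with
$\ell_\infty(h):=\lim_R\ell((1-\eta_R)h)$. The functional $\ell_\infty$ is
positive and vanishes on functions tending to zero at infinity. On
periodic functions it is given by a finite measure $\nu$ on $\TT^d$.

For $\chi_0\in\cD$ and a smooth periodic $\chi_1$, convexity gives
\[
 \cG[\eta_R\chi_0+(1-\eta_R)\chi_1]
 \le\eta_R\,\cG[\chi_0]+(1-\eta_R)\,\cG[\chi_1]+C/R.
\]
Apply $\ell$, let $R\to\infty$ and take infima. We obtain
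\[
 0\le\inf_{\chi_0}\int\cG[\chi_0]\,d\mu
 +\inf_{\chi_1}\int\big(\cH[\chi_1]-c(H)\big)\,d\nu+c(H)\,\nu(\TT^d).
\]
Each term is nonpositive, by the definition of the critical values and
Lemma~\ref{lem:smooth}. So all three vanish. It follows that $\mu$ and
$\nu$ are zero or multiples of elements of $\Mis(G)$ and $\Mis(H)$,
respectively, and that $\ell_\infty=0$ if $c(H)<0$. The hypotheses on $f$
now give $\int f\,d\mu\le0$ and $\ell_\infty(f)\le0$. This contradicts
$\ell(f)\ge\eps$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $w$ be a bounded critical subsolution. Suppose that
$\cG[\chi]\le-t(w-\eps)$ for some $t,\eps>0$ and some $\chi$ bounded from
above. Then $\liminf_{\lambda\to0^+}u_G^\lambda\ge w-\eps$.
\end{lemma}

\begin{proof}
For $\theta:=\lambda/t<1$, the function
$w_\lambda:=(1-\theta)w+\theta\chi$ satisfies
$\lambda w_\lambda+\cG[w_\lambda]\le\lambda\big(\eps+\theta\sup(\chi-w)\big)$.
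By comparison, $u_G^\lambda\ge w_\lambda-\eps-\theta\sup(\chi-w)$.
\end{proof}

\section{Selection when the critical values differ}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Assume that $c(G)>c(H)$. Then $u_G^\lambda\ucv u_G^0$, where $u_G^0$ is a
critical solution. It is the largest critical subsolution that is bounded
from below and satisfies \eqref{eq:M}.
\end{theorem}

Write $c(H)=-4\delta$ and $\phi:=u_H^0$, and choose $R$ so that
$|V|\le\delta$ outside $B_R$. The admissible subsolutions are unbounded in
general, so Lemma~\ref{lem:mix} does not apply. We truncate them at a
height of order $\log(1/\lambda)$.

\begin{lemma}\label{lem:trunc}
Let $w$ be a critical subsolution bounded from below. There is a constant
$C_w$, and for every $\eps\in(0,1]$ there is $N>0$, with the following
property. If $b\ge0$ and $\int\min\{w,N\}\,d\mu\le b$ for every
$\mu\in\Mis(G)$, then
\[
 u_G^\lambda\ge w_\lambda-b-C_w\eps\qquad\hbox{for small $\lambda$,}
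\]
where the functions $w_\lambda$ have a common lower bound and
$w_\lambda\ucv w$.
\end{lemma}

\begin{proof}
Let $K-1$ be a Lipschitz constant for $w$ and $\phi$, and set
$\kappa:=\delta/C_K$. Choose $N>\max\{0,\max_{\overline B_R}w\}$ so large
that
\begin{equation}\label{eq:N}
 r+\|\phi\|_\infty\le\tfrac12\delta\eps e^{\kappa r}
 \qquad\hbox{for $r\ge N/2-\|\phi\|_\infty-1$.}
\end{equation}
Apply Lemma~\ref{lem:dual} to $f:=\min\{w,N\}-b$ to get $t$ and $\chi$.
Put $\theta:=\lambda/t$ and $\psi:=(1-\theta)w+\theta\chi$. For small
$\lambda$, the function $\psi$ is $K$--Lipschitz, $\psi\le w+\eps$ and
$\cG[\psi]\le-\lambda(f-\eps)$. Define
\[
 s:=\psi-\phi,\qquad
 w_\lambda:=\phi-\frac1\kappa\log\big(e^{-\kappa s}+\lambda\eps\big),
 \qquad
 \beta:=\frac{\lambda\eps e^{\kappa s}}{1+\lambda\eps e^{\kappa s}}.
\]
The functions $w_\lambda$ have a common lower bound, $w_\lambda\ucv w$,
and
\begin{equation}\label{eq:wlambda}
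 w_\lambda\le\phi+\min\Big\{s,\ \frac1\kappa\log\frac1{\lambda\eps}\Big\}.
\end{equation}
We use Lemma~\ref{lem:glue}, in which now $\Theta'=1-\beta$ and
$|\Theta''|\le\kappa\beta$, together with $\cG[\phi]=-4\delta-V$. If
$\lambda\|f\|_\infty\le\delta$, we get
\begin{equation}\label{eq:trunc}
 \lambda w_\lambda+\cG[w_\lambda]\le\lambda(b+\eps)
 +\lambda\big(w_\lambda-\min\{w,N\}\big)-\beta(2\delta+V).
\end{equation}

Outside $B_R$, the last term is at most $-\delta\beta$. In $B_R$ it is at
most $\|V\|_\infty\lambda\eps e^{\kappa s}\le C\lambda\eps$, with $C$
independent of $\eps$. On the set $\{w\le N\}$, which contains $B_R$, the
middle term is at most $\lambda\eps$, because $w_\lambda\le\psi$. On
$\{w>N\}$ we have $s\ge N/2-\|\phi\|_\infty-1$ for small $\lambda$. There
\eqref{eq:N} and \eqref{eq:wlambda} give, again for small $\lambda$,
\[
 \lambda w_\lambda\le\tfrac12\delta\min\{\lambda\eps e^{\kappa s},1\}
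 \le\delta\beta,
\]
so the last two terms of \eqref{eq:trunc} have nonpositive sum. In all
cases the right-hand side of \eqref{eq:trunc} is at most
$\lambda(b+C_w\eps)$, with $C_w:=C+2$. We conclude by comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:critical}, $c(G)=c_f(G)$ and there is a critical
solution $v$. If $k$ is so large that $v>\phi-k$ on $\overline B_R$, then
$\max\{v,\phi-k\}$ is a critical subsolution bounded from below. Apply
Lemma~\ref{lem:trunc} to it with $\eps=1$ and $b=N$. This gives
$u_G^\lambda\ge-C$ for small $\lambda$.

The set $\Mis(G)$ is nonempty. Otherwise Lemma~\ref{lem:dual}, with
$f\equiv2$ and $\eps=1$, would give a bounded subsolution at a negative
level. Fix $\mu\in\Mis(G)$ and a ball $B$ with $\mu(B)>0$. By
\eqref{eq:constraint}, $\inf_Bu_G^\lambda\le C/\mu(B)$. The family is
therefore locally bounded, and its accumulation points are critical
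solutions that are bounded from below and satisfy \eqref{eq:M}.

Let $w$ be any critical subsolution with these two properties.
Lemma~\ref{lem:trunc} applies with $b=0$ and every $\eps$. Hence every
accumulation point lies above $w$, which proves the theorem.
\end{proof}

\section{Selection in the presence of a drift}\label{sec:drift}

In this section $c(G)=c(H)>c_f(H)$. By Proposition~\ref{prop:critical}(i),
we may fix $P\ne0$ with $\overline H(P)<c(H)$. The optimal dynamics then
drifts towards $P\cdot x=+\infty$, and only that part of infinity enters
the selection.

\begin{theorem}\label{thm:drift}
Assume that $c(G)=c(H)>c_f(H)$ and that
$\int_0^\infty\sup_{|x|\ge r}|V(x)|\,dr<+\infty$.
\begin{itemize}
\item[(i)] If there is a bounded critical subsolution, then
$u_G^\lambda\ucv u_G^0$, where $u_G^0$ is a critical solution. It is the
largest bounded critical subsolution $w$ satisfying \eqref{eq:M} and
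\begin{equation}\label{eq:downstream}
 \lim_{R\to+\infty}\ \sup_{P\cdot x\ge R}\big(w(x)-u_H^0(x)\big)\le0.
\end{equation}
\item[(ii)] If there is none, then $u_G^\lambda\ucv-\infty$.
\item[(iii)] If $c_f(G)<c(H)$, we are in case \textup{(i)}.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm:gap} and Proposition~\ref{prop:critical},
this proves \eqref{eq:intro}.

We first construct barriers. Let $\delta>0$, and let $\psi$ be smooth and
Lipschitz with $\psi-P\cdot x$ bounded. For $0\le\lambda\le1$ put
$s_\lambda:=\psi-u_H^\lambda$, and let $K$ be a common Lipschitz constant
for $\psi$ and the $u_H^\lambda$. There is a smooth, positive, bounded and
integrable function $\gamma$ on $\R$ such that
\begin{equation}\label{eq:gamma}
 C_K|\gamma'|\le\delta\gamma,\qquad
 |V(x)|\le\delta\gamma(s_\lambda(x))\quad\hbox{for all $x$ and $\lambda$.}
\end{equation}
Indeed, let $M$ bound $|s_\lambda-P\cdot x|$, and let $\omega(r)$ be the
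supremum of $|V(x)|$ over $|P||x|\ge|r|-M-1$. Then $\omega$ is integrable,
and $\omega(r)\ge|V(x)|$ when $|r-s_\lambda(x)|\le1$. With
$k(r):=e^{-\delta\langle r\rangle/C_K}$, take $\gamma:=k+C\,\omega*k$ for
a large $C$. We set $\gamma_1:=\gamma/(1+\gamma)$ and
\[
 \overline w_\lambda:=u_H^\lambda+\int_{s_\lambda}^{+\infty}\gamma,
 \qquad
 \underline w_\lambda:=u_H^\lambda-\int_{s_\lambda}^{+\infty}\gamma_1.
\]
These functions are uniformly bounded.

\begin{lemma}\label{lem:barriers}
\textup{(a)} If $\cH[\psi]\le-4\delta$ and $\lambda$ is small, then
$\overline w_\lambda$ is a supersolution of $\lambda u+\cG[u]=0$ in
$\R^d$, and $\underline w_\lambda$ is a subsolution in $\{|V|<\delta\}$.

\textup{(b)} If $\cG[\psi]\le-4\delta$, then $\underline w_0$ is a
critical subsolution.
\end{lemma}

\begin{proof}
Assume that $\lambda\|u_H^\lambda\|_\infty\le\delta$. For each $x$, the
map $r\mapsto r+\int_{\psi(x)-r}^{+\infty}\gamma$ is an increasing
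diffeomorphism of $\R$. A smooth function $\varphi$ touching
$\overline w_\lambda$ from below can therefore be written as
$\tilde\varphi+\int_{\psi-\tilde\varphi}^{+\infty}\gamma$, where
$\tilde\varphi$ is smooth and touches $u_H^\lambda$ from below at the same
point. There $|D\tilde\varphi|\le K$. The identities \eqref{eq:chain} hold
with $\Theta'=-\gamma$, so $D\tilde\varphi$ is a convex combination of
$D\varphi$ and $D\psi$. By convexity,
\[
 \cH[\varphi]\ge(1+\gamma)\cH[\tilde\varphi]-\gamma\cH[\psi]-C_K|\gamma'|
 \ge-(1+\gamma)\lambda u_H^\lambda+3\delta\gamma.
\]
Hence $\lambda\overline w_\lambda+\cG[\varphi]\ge2\delta\gamma-V\ge0$, by
\eqref{eq:gamma}.

Since $C_K|\gamma_1'|\le\delta\gamma_1$, Lemma~\ref{lem:glue} applied to
$\cH$ gives
\[
 \lambda\underline w_\lambda+\cG[\underline w_\lambda]
 \le\gamma_1(\lambda u_H^\lambda-3\delta)-V
 \le-\delta\min\{1,\gamma\}+|V|.
\]
The right-hand side is nonpositive where $|V|<\delta$. This proves (a).

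For (b), Lemma~\ref{lem:glue} gives
$\cG[\underline w_0]\le-(1-\gamma_1)V-3\delta\gamma_1$. By
\eqref{eq:gamma}, $(1-\gamma_1)|V|\le\delta\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Assertion (iii) follows from Proposition~\ref{prop:critical}(ii) and
Lemma~\ref{lem:barriers}(b).

For the other assertions, take a smooth $\psi$ with $\psi-P\cdot x$
periodic and $\cH[\psi]\le-4\delta$ for some $\delta>0$. Choose a ball $B$
outside which $|V|<\delta$. By Lemma~\ref{lem:barriers}(a),
$u_G^\lambda\le\overline w_\lambda$. So the family is uniformly bounded
from above, and its accumulation points satisfy \eqref{eq:downstream}.

Suppose that $u_G^{\lambda_n}(0)$ is bounded from below along some
sequence $\lambda_n\to0^+$. Then
$u_G^{\lambda_n}\ge\underline w_{\lambda_n}-C$ on $\overline B$ for some
$C>0$, and hence on $\R^d$ by comparison. Any accumulation point of this
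sequence is a bounded critical solution. This proves (ii).

In case (i), comparison with a nonpositive bounded critical subsolution
gives a common lower bound. Accumulation points are thus bounded critical
solutions satisfying \eqref{eq:M} and \eqref{eq:downstream}. It remains to
show that they lie above any bounded critical subsolution $w$ with these
two properties.

Fix $\eps>0$ and a positive number $M\ge\sup(w-u_H^0)$. Choose $R$ so that
$w\le u_H^0+\eps$ on $\{P\cdot x\ge R\}$. For a small $\eps_0>0$, the
function $\psi_1:=\psi-\eps_0\langle x\rangle$ satisfies
$\cG[\psi_1]\le-3\delta-V$. Moreover $\psi_1-w\to-\infty$ as
$|x|\to\infty$ within $\{P\cdot x\le R\}$. Let $K'$ be a Lipschitz
constant for $w$ and $\psi_1$. Choose $\Theta$ with $0\le\Theta'\le1$ such
that
\begin{itemize}
\item $\Theta=0$ on a half-line $[r_0,+\infty)$ containing
$(\psi_1-w)(\overline B)$;
\item $\Theta'=1$ near $-\infty$, and $C_{K'}|\Theta''|\le\delta\eps/M$.
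\end{itemize}
Set $\xi:=w+\Theta(\psi_1-w)$ and $\beta:=\Theta'(\psi_1-w)$. Then
$\xi\le w$, and Lemma~\ref{lem:glue} gives
\[
 \cG[\xi]\le-\frac\delta M\,(M\beta-\eps).
\]
The function $f:=w-M\beta-\eps$ satisfies \eqref{eq:M}. Since $\beta=1$ on
$\{P\cdot x\le R\}$ outside a compact set, $f\le u_H^0$ outside a compact
set. By \eqref{eq:constraint} and Lemma~\ref{lem:dual}, there are $t>0$
and $\chi\in\cD$ with
\[
 \cG[\chi]\le-t(w-M\beta-2\eps).
\]
Let $\chi'$ be the convex combination of $\chi$ and $\xi$ with weights
proportional to $1/t$ and $M/\delta$. It is bounded from above and
satisfies $\cG[\chi']\le-t'(w-3\eps)$, where $1/t'=1/t+M/\delta$.
Lemma~\ref{lem:mix} gives $\liminf u_G^\lambda\ge w-3\eps$, and $\eps$ is
arbitrary.
\end{proof}

\section{Selection for potentials of constant sign}\label{sec:sign}

The following theorem applies in particular to regime (III). For $A=0$ and
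compactly supported $V$, the required bounded subsolutions and solutions
exist by \cite[Section~2]{D}. In that case it returns, together with
Theorem~\ref{thm:gap}, the convergence statements of
\cite[Theorems~4.1 and~5.1]{D}.

\begin{theorem}\label{thm:sign}
Assume that $c(G)=c(H)$.
\begin{itemize}
\item[(i)] Let $V\le0$. If there is a bounded critical subsolution, then
$u_G^\lambda$ converges locally uniformly to a critical solution, namely
the largest bounded critical subsolution $w\le u_H^0$ satisfying
\eqref{eq:M}. If there is none and $V$ has compact support, then
$u_G^\lambda\ucv-\infty$.
\item[(ii)] Let $V\ge0$, and assume that $\int u_H^0\,d\nu=0$ for every
$\nu\in\Mis(H)$. If there is a critical solution above $u_H^0$, then
$u_G^\lambda$ converges locally uniformly to the least one. Otherwise
$u_G^\lambda\ucv+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Comparison gives $u_G^\lambda\le u_H^\lambda$. A bounded critical
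subsolution provides a common lower bound, and all accumulation points
then belong to the stated class. If $w$ is in that class,
Lemma~\ref{lem:dual} with $f=w$ and $g=u_H^0$, followed by
Lemma~\ref{lem:mix}, gives $\liminf u_G^\lambda\ge w$.

Suppose now that $V$ has compact support and that $u_G^{\lambda_n}(0)$ is
bounded from below. Then $u_G^{\lambda_n}\ge u_H^{\lambda_n}-C$ on the
support of $V$, and hence everywhere by comparison. So a bounded critical
solution exists.

(ii). Now $u_G^\lambda\ge u_H^\lambda$, so every accumulation point is a
critical solution above $u_H^0$. If there is no such solution, it follows
that $u_G^\lambda\ucv+\infty$. Otherwise let $v$ be one of them. We apply
Lemma~\ref{lem:dual} to the unperturbed operator with $f=g=-u_H^0$. This
is legitimate because its whole-space Mather measures project into
$\Mis(H)$. We obtain $t>0$ and $\chi\in\cD$ with
$\cG[\chi]\le\cH[\chi]\le t(u_H^0+\eps)$. For small $\theta:=\lambda/t$,
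the function $\psi:=(1-\theta)u_G^\lambda+\theta\chi$ satisfies
\[
 \lambda\psi+\cG[\psi]\le\lambda(\theta\chi+u_H^0+\eps)
 \le\lambda(v+2\eps).
\]
Since $\cG[v+2\eps]=0$, Lemma~\ref{lem:comparison} gives
$\psi\le v+2\eps$. Hence $\limsup u_G^\lambda\le v$, and the conclusion
follows.
\end{proof}

\section{Selection for nondegenerate diffusions}\label{sec:elliptic}

Throughout this section we assume that
\begin{equation}\tag{N}\label{eq:Nd}
 A>0,\qquad H\in C^2(\R^d\times\R^d),\qquad D^2_{pp}H>0,\qquad
 V\hbox{ is Lipschitz.}
\end{equation}
By elliptic regularity, solutions are then classical.

\begin{theorem}\label{thm:elliptic}
Assume \eqref{eq:Nd}, $d\ge2$ and $|V(x)|\le C\langle x\rangle^{-2}$. Then
$u_G^\lambda-u_G^\lambda(0)$ converges locally uniformly to a critical
solution. If $c(G)=c_f(G)$, the critical solution is unique up to an
additive constant.
\end{theorem}

We prove uniqueness in two separate cases. The first is close to known
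results at the generalized principal eigenvalue; see \cite{Ich}.

\begin{lemma}\label{lem:unique1}
If $c(G)=c_f(G)>c_f(H)$, any two critical solutions differ by a constant.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be critical solutions with $Du_1(x_0)\ne Du_2(x_0)$. Then
$v:=(u_1+u_2)/2$ satisfies $\cG[v]\le0$, with strict inequality on a ball
$\overline B_r(x_0)$. Since $c_f(H)<0$, there are $\psi$, $\delta>0$ and
$R>r$ such that $\cG[\psi]\le-2\delta-V$ in $\R^d$ and $|V|\le\delta$
outside $B_R(x_0)$.

Let $L$ be a Lipschitz constant for $H$ in $p$ on
$\{|p|\le\|Dv\|_\infty+1\}$. For large $\alpha$, Hopf's barrier
$\xi:=e^{-\alpha|x-x_0|^2}-e^{-\alpha(R+1)^2}$ satisfies
\[
 -\tr(AD^2\xi)+L|D\xi|<0\qquad\hbox{for $r\le|x-x_0|\le R+2$.}
\]
Hence $\cG[v+\eps\xi]<0$ on $\overline B_{R+2}(x_0)$ for small $\eps>0$.
The function $v_1:=\max\{v,v+\eps\xi\}$ is therefore a critical
subsolution, uniformly strict in $B_{R+1}(x_0)$. For small $t>0$,
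Lemma~\ref{lem:glue} shows that $(1-t)v_1+t\psi$ is a subsolution in
$\R^d$ at a negative level. This contradicts $c_f(G)=0$.
\end{proof}

In the second case we linearize at $\phi:=u_H^0$. Set
$b(x):=D_pH(x,D\phi(x))$ and
\[
 \cL w:=\tr(AD^2w)-b\cdot Dw,\qquad
 Q(x,p):=H(x,D\phi+p)-H(x,D\phi)-b\cdot p.
\]
For $p$ in a bounded set, $c|p|^2\le Q(x,p)\le C|p|^2$ and
$|D_pQ(x,p)|\le C|p|$, with $c>0$. The passage to divergence form in the
next proof is taken from \cite{AL}.

\begin{lemma}\label{lem:harnack}
Assume that $c(H)=c_f(H)$. Let $y>0$ be of class $C^2$ on
$B_{4\rho}(x_0)$, and let $M,q>0$. With constants independent of $y$,
$\rho$ and $x_0$,
\begin{align}
 \cL y\le M\rho^{-2}y\quad&\Longrightarrow\quad
 \fint_{B_{2\rho}(x_0)}y\le C\inf_{B_\rho(x_0)}y,\label{eq:weakH}\\
 \cL y\ge-M\rho^{-2}y\quad&\Longrightarrow\quad
 \sup_{B_\rho(x_0)}y^q\le C\fint_{B_{2\rho}(x_0)}y^q.\label{eq:localmax}
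\end{align}
\end{lemma}

\begin{proof}
Let $m>0$ be the invariant probability density of $\cL$ on $\TT^d$. It
belongs to $W^{1,s}$ for all $s<\infty$. Put $\bar b:=\int bm$. By the
Fredholm alternative there is a function $h$, with $h+\bar b\cdot x$
periodic, such that $\cL h=|\bar b|^2$. Then
$\cH[\phi+\eps h]\le c(H)-\eps|\bar b|^2+C\eps^2$. As $c(H)=c_f(H)$, this
forces $\bar b=0$.

The periodic field $X_j:=\partial_i(mA_{ij})+mb_j$ is thus divergence free
and has mean zero. Solve $\Delta F=X$ on $\TT^d$ and set
$S_{ij}:=\partial_jF_i-\partial_iF_j$. The matrix $S$ is bounded and
skew-symmetric, and $\partial_iS_{ij}=-X_j$. Consequently
\[
 m\,\cL y=\dive\big((mA+S)Dy\big).
\]
This is a uniformly elliptic operator in divergence form with bounded
coefficients and no first-order term. After rescaling, \eqref{eq:weakH} is
the weak Harnack inequality \cite[Theorem~8.18]{GT}, and
\eqref{eq:localmax} is the local maximum principle
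\cite[Theorem~4.1]{HL}.
\end{proof}

The next lemma is a nonlinear counterpart of the Liouville theorems for
Fuchsian operators in \cite{P}.

\begin{lemma}\label{lem:unique2}
Under the hypotheses of Theorem~\ref{thm:elliptic}, suppose that
$c(G)=c(H)=c_f(H)$. Then any two critical solutions differ by a constant.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be critical solutions. The functions $w_i:=u_i-\phi$ are
Lipschitz and solve $\cL w_i=Q(x,Dw_i)-V$. Write
$|p|_A^2:=Ap\cdot p$. For every $\kappa>0$,
\[
 \cL e^{-\kappa w_i}
 =\kappa e^{-\kappa w_i}\big(V-Q(x,Dw_i)+\kappa|Dw_i|_A^2\big).
\]
Let $|x_0|=r\ge1$ and $\rho:=r/8$, so that $|V|\le C\rho^{-2}$ on
$B_{4\rho}(x_0)$. Then \eqref{eq:weakH} applies to $e^{-\kappa w_i}$ for a
small $\kappa$. Also \eqref{eq:localmax} applies to $e^{-\kappa'w_i}$ for
a large $\kappa'$, and we use it with $q=\kappa/\kappa'$. The two
estimates bound the oscillation of $w_i$ on $B_\rho(x_0)$. Since $d\ge2$,
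any two points of $\partial B_r$ are joined by a chain of points of
$\partial B_r$ with steps shorter than $\rho$, whose number is bounded
independently of $r$. Hence
\begin{equation}\label{eq:osc}
 \osc_{\Sigma_r}w_i\le C,\qquad
 \Sigma_r:=\{x:\ 7r/8<|x|<9r/8\},\quad r\ge1.
\end{equation}

The difference $z:=w_1-w_2$ solves $\cL z=B\cdot Dz$, where
$|B|\le C(|Dw_1|+|Dw_2|)$. By the maximum principle and \eqref{eq:osc},
$z$ is bounded. Suppose that it is not constant, and let $\zeta$ be either
$z-\inf z$ or $\sup z-z$. The strong maximum principle gives $\zeta>0$,
and the weak one gives $\min_{\partial B_r}\zeta\to0$ as $r\to\infty$.

Consider $\Phi:=\zeta^\alpha e^{-\kappa(w_1+w_2)}$, and put
$a_1:=|D\zeta|/\zeta$ and $a_2:=|Dw_1|+|Dw_2|$. Then
\begin{align*}
 \frac{\cL\Phi}{\Phi}&=\cL\log\Phi+|D\log\Phi|_A^2\\
 &\le C\alpha a_1a_2-c\alpha a_1^2-c\kappa a_2^2
 +C(\alpha^2a_1^2+\kappa^2a_2^2)+2\kappa V.
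\end{align*}
Choose first $\kappa$ small and then $\alpha$ much smaller. We get
$\cL\Phi\le2\kappa V\Phi$. Applying \eqref{eq:weakH} along a chain as
above gives $\fint_{B_\rho(re_1)}\Phi\le C\min_{\partial B_r}\Phi$. In
view of \eqref{eq:osc},
\[
 \fint_{B_\rho(re_1)}\zeta^\alpha\le C\min_{\partial B_r}\zeta^\alpha
 \longrightarrow0\qquad\hbox{as $r\to\infty$.}
\]
This holds for both choices of $\zeta$. It is a contradiction, because
their sum is the positive constant $\sup z-\inf z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
If $c_f(G)<c(G)$, then $c(G)=c(H)>c_f(G)\ge c_f(H)$, and
Theorem~\ref{thm:drift} shows that $u_G^\lambda$ itself converges. If
$c_f(G)=c(G)$, either Lemma~\ref{lem:unique1} or Lemma~\ref{lem:unique2}
gives uniqueness. Convergence then follows from
Proposition~\ref{prop:critical}(iv).
\end{proof}

\begin{remark}
The normalization cannot be omitted. Take $A=I$ and $H=|p|^2$, so that
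$u_H^0=0$. At level zero, $u$ is a solution exactly when $y=e^{-u}$ solves
$\Delta y=Vy$.

Let $d=2$, and let $V\ge0$ be smooth, compactly supported and nonzero. A
critical solution $u\ge0$ would give a nonconstant bounded subharmonic
function on the plane. So $u_G^\lambda\ucv+\infty$, by
Theorem~\ref{thm:sign}(ii).

Let $d\ge3$, let $y>0$ be smooth, superharmonic and equal to $|x|^{2-d}$
outside a ball, and set $V:=\Delta y/y\le0$. Then $c(G)=c_f(G)=0$, and
$-\log y$ is the only critical solution up to constants. Since it is
unbounded, Theorem~\ref{thm:sign}(i) gives $u_G^\lambda\ucv-\infty$.
\end{remark}

\section{Counterexamples to convergence}\label{sec:examples}

Both examples of this section lie in regime (III) and have a smooth,
nonnegative, compactly supported potential.

\subsection{A degenerate diffusion in the plane}

\begin{theorem}\label{thm:counter}
There exist smooth periodic $\sigma:\R^2\to[0,1]$, $B:\R^2\to\R^2$ and
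$H_0:\R^2\to\R$ such that the following holds for
\[
 A=\sigma^2I,\qquad H(z,p)=\tfrac12|p|^2+B(z)\cdot p+H_0(z).
\]
Let $V\ge0$ be any smooth function supported in
$(-1,1)\times(-\frac34,\frac34)$ and positive on
$\{0\}\times[-\frac12,\frac12]$. Then $c(G)=c(H)=c_f(H)=0$, and the
functions $u_G^\lambda$, $0<\lambda\le1$, are uniformly bounded on $\R^2$.
However, there are no constants $k_\lambda$ for which
$u_G^\lambda-k_\lambda$ converges pointwise as $\lambda\to0^+$.
\end{theorem}

Write $z=(x,y)$. All the coefficients are smooth $1$--periodic functions
of $y$ alone, and we describe them on $[-\frac12,\frac12]$.

\emph{The diffusive strip.} Let $J:=[\frac1{16},\frac3{16}]$. Choose
$\sigma$ with values in $[0,1]$, supported in $J$ and equal to one for
$|y-\frac18|\le\frac1{32}$. Set $a:=\sigma^2$ and $g:=1-a$. Choose
$\beta_2$ supported in $(0,\frac14)$, nonnegative on $[0,\frac18]$, and
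equal to $-M(y-\frac18)$ on $J$, where $M:=2^{14}$.

\emph{The lanes.} Let $s_k:=2^{-2^k}$, so that $s_{k+1}=s_k^2$. Fix
$\chi\in C_c^\infty((-\frac14,-\frac18);[0,1])$ with
$\chi(-\frac3{16})=1$. Put $y_k:=-\frac3{16}2^{-k}$ and
\[
 \beta_1(y):=\sum_{k\ge1}s_k\,\chi(2^ky),\qquad
 W_1(y):=\sum_{k\ge1}s_k^3\,\chi(2^ky).
\]
The terms have disjoint supports. Both sums are smooth, because
$2^{nk}s_k\to0$ for every $n$.

\emph{The barriers.} Choose $\vartheta\ge0$, vanishing on
$[-\frac14,\frac14]$, with $\vartheta(\pm\frac12)=1$. Set
$W:=W_1+\frac12(\vartheta')^2$ and $\beta:=(\beta_1,\beta_2)$.

We define
\[
 \cK[w]:=-a\Delta w+\tfrac12|Dw|^2-\beta\cdot Dw-W,
 \qquad \cH[u]:=\cK[u+g].
\]
This operator has the form stated in the theorem and satisfies
(H1)--(H4). Since $\cK[0]-V\le0$, we have $c(G)\le0$. On the line $y=0$,
every smooth $w$ satisfies $\cK[w]=\frac12|Dw|^2\ge0$, so $c_f(H)\ge0$ by
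Lemma~\ref{lem:smooth}. Thus $c(G)=c(H)=c_f(H)=0$. The functions
$w^\lambda:=u_G^\lambda+g$ are equi--Lipschitz and solve
\begin{equation}\label{eq:w}
 \lambda w+\cK[w]=V+\lambda g\qquad\hbox{in $\R^2$.}
\end{equation}
By comparison, $w^\lambda\ge0$.

\begin{lemma}\label{lem:upper}
The functions $w^\lambda$ are uniformly bounded, and
\[
 w^\lambda(1,\tfrac98)\le\tfrac1{16}+\lambda,\qquad
 \limsup_{k\to\infty}w^{s_k^3}(1,0)\le\tfrac1{16}.
\]
\end{lemma}

\begin{proof}
For $\alpha\in\R^2$, let $Z=(X,Y)$ solve
\[
 dZ_t=(\beta(Y_t)+\alpha)\,dt+\sqrt2\,\sigma(Y_t)\,d\mathsf B_t,
 \qquad Z_0=z,
\]
where $\mathsf B$ is a planar Brownian motion. Apply It\^o's formula to
the approximations of $w^\lambda$ given by Lemma~\ref{lem:smooth}, and use
$\frac12|p|^2+\alpha\cdot p\ge-\frac12|\alpha|^2$. For every stopping time
$\tau\le+\infty$, we obtain
\begin{equation}\label{eq:ito}
 w^\lambda(z)\le\E\Big[\int_0^\tau e^{-\lambda t}
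 \big(\tfrac12|\alpha|^2+W+V+\lambda g\big)(Z_t)\,dt
 +e^{-\lambda\tau}w^\lambda(Z_\tau)\Big].
\end{equation}
If $\alpha=0$ and $y$ is a nonzero integer, the process is at rest and
\eqref{eq:ito} gives $w^\lambda(x,y)\le1$. By the common Lipschitz bound,
$0\le w^\lambda\le C$ on $\R^2$.

Next let $\alpha=0$, $x\ge1$ and $y\in J$. The process $Y$ remains in $J$,
since the noise vanishes outside the interior of $J$ and the drift points
inwards at its endpoints. On $J$ we have $\beta_1=W=0$ and
$g\le2^{10}(y-\frac18)^2$. It\^o's formula gives
$\E(Y_t-\frac18)^2\le2^{-8}e^{-2Mt}+1/M$. Hence
\[
 \E\int_0^\infty\lambda e^{-\lambda t}g(Y_t)\,dt\le\tfrac1{16}+\lambda.
\]
Let $\tau$ be the first time at which $X_t=1$. Since $a\le1$, the process
$e^{-\lambda t-\sqrt\lambda X_t}$ is a supermartingale, so
$\E e^{-\lambda\tau}\le e^{-\sqrt\lambda(x-1)}$. Before time $\tau$ the
potential $V$ vanishes along the path. Therefore
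\begin{equation}\label{eq:strip}
 w^\lambda(x,y)\le\tfrac1{16}+\lambda+Ce^{-\sqrt\lambda(x-1)}
 \qquad\hbox{for $x\ge1$, $y\in J$.}
\end{equation}
In the strip $\R\times(J+1)$ the potential vanishes identically, and we
may take $\tau=+\infty$. This proves the first inequality of the lemma.

Finally, let $\lambda=s_k^3$. Start at $(1,y_k)$ with $\alpha=0$. The
motion is deterministic and horizontal, with speed $s_k$, and its running
cost is $2s_k^3$. At time $s_k^{-11/4}$ it reaches the abscissa
$x_k:=1+s_k^{-7/4}$. Thus
\[
 w^\lambda(1,y_k)\le2s_k^{1/4}+w^\lambda(x_k,y_k).
\]
Now start at $(x_k,0)$ with $\alpha=(0,\sqrt\lambda)$. The motion is
deterministic and vertical until it reaches $(x_k,\frac1{16})$. This takes
time at most $1/(16\sqrt\lambda)$, at a running cost $\frac32\lambda$.
Thus
\[
 w^\lambda(x_k,0)\le\sqrt\lambda+w^\lambda(x_k,\tfrac1{16}).
\]
Since $y_k\to0$ and $\sqrt\lambda\,(x_k-1)=s_k^{-1/4}\to+\infty$, the
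second inequality follows from \eqref{eq:strip} and the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:lower}
One has $\liminf_{k\to\infty}w^{s_k^4}(1,0)\ge\frac14$.
\end{lemma}

\begin{proof}
Let $\lambda=s_k^4$. For $j\le k$ we have $s_k^2s_j-s_j^3\le0$, and for
$j>k$ we have $s_k^2s_j\le s_k^2s_{k+1}=\lambda$. Hence
\begin{equation}\label{eq:nolane}
 \sqrt\lambda\,\beta_1-W_1\le\lambda.
\end{equation}
Choose $r_0\in(0,1)$ such that $V>0$ on
$[-r_0,r_0]\times[-\frac12,\frac12]$, and a smooth positive function
$\rho$ with $\rho(x)=|x|$ for $|x|\ge r_0$. Set
\[
 U(x):=\tfrac14e^{-2\sqrt\lambda\,\rho(x)},\qquad
 f(x,y):=U(x)-\vartheta(y)\quad\hbox{for $|y|\le\tfrac12$.}
\]
The function $\vartheta$ vanishes near the supports of $a$ and $\beta_2$.
Therefore
\[
 \lambda f+\cK[f]\le\lambda U-aU''+\tfrac12(U')^2+\beta_1|U'|-W_1.
\]
For $|x|\le r_0$, the right-hand side is at most $C\sqrt\lambda$, which is
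less than $V$ when $k$ is large. For $|x|\ge r_0$ we have
$|U'|=2\sqrt\lambda\,U$ and $U''=4\lambda U$. Since $U\le\frac14$,
\eqref{eq:nolane} gives
\[
 \beta_1|U'|-W_1\le2U(\sqrt\lambda\,\beta_1-W_1)\le2\lambda U.
\]
In that region, therefore,
\[
 \lambda f+\cK[f]\le\lambda U\big(1-4a+\tfrac12+2\big)
 \le4\lambda U(1-a)\le\lambda g.
\]
So $f$ is a subsolution of \eqref{eq:w} in $\{|y|<\frac12\}$. It is
negative near $|y|=\frac12$, and zero is a subsolution everywhere. Hence
$\max\{f,0\}$, extended by zero, is a bounded subsolution in $\R^2$.
Comparison gives $w^\lambda(1,0)\ge\frac14e^{-2\sqrt\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The critical values and the uniform bound have been established. Consider
$w^\lambda(1,0)-w^\lambda(1,\frac98)$. By Lemmas~\ref{lem:upper}
and~\ref{lem:lower} and the inequality $w^\lambda\ge0$, its upper limit
along $\lambda=s_k^3$ is at most $\frac1{16}$, and its lower limit along
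$\lambda=s_k^4$ is at least $\frac3{16}$. Thus
$u_G^\lambda(1,0)-u_G^\lambda(1,\frac98)$ has no limit.
\end{proof}

\begin{remark}
The construction works in every dimension $d\ge2$. Let the diffusion act
on the first two variables only, and add $\frac12\vartheta'(z_j)^2$ to $W$
for each $j\ge3$. Take $V$ supported in
$(-1,1)\times(-\frac34,\frac34)^{d-1}$ and positive on
$\{0\}\times[-\frac12,\frac12]^{d-1}$. The paths of Lemma~\ref{lem:upper}
are taken in a plane on which the new variables are integers. In
Lemma~\ref{lem:lower} one subtracts $\sum_{j\ge3}\vartheta(z_j)$ from $f$.
\end{remark}

\subsection{A nondegenerate diffusion on the line}

The proof of Lemma~\ref{lem:unique2} uses the connectedness of spheres.
Without it, Theorem~\ref{thm:elliptic} fails.

\begin{prop}\label{prop:line}
Let $d=1$ and $A=1$, and let $V\in C_c^\infty((-1,1))$ be nonnegative and
nonzero. There is $H=H(p)$ of class $C^2$, with $1\le H''\le3$, such that
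$u_G^\lambda-u_G^\lambda(0)$ does not converge as $\lambda\to0^+$.
\end{prop}

\begin{proof}
We consider Hamiltonians with $H(p)=p^2$ for $p\le0$, $H'(0)=0$, and
$H''=2(1+\eta)$ on $(0,+\infty)$, where $\eta$ is continuous and
$|\eta|\le\frac12$. All their critical values vanish. The solutions
$u=u_G^\lambda$ are positive and satisfy $|u'|+|u''|\le K$, with $K$
uniform in $\lambda$ and in this class of Hamiltonians. For $|x|\ge1$,
comparison with multiples of $e^{-\sqrt\lambda|x|}$ shows that $u$ tends
to zero at infinity, and $u''=\lambda u+H(u')>0$. On each of the two
half-lines we may thus regard $q:=(u')^2$ as a function of the height
$h=u$. It satisfies
\[
 \frac{dq}{dh}=2\lambda h+2H(u'),\qquad q(0)=0.
\]

Suppose that $1+\eta\equiv k$ on some interval $(0,\rho)$. On the left
half-line,
\[
 q(h)=\frac{\lambda}{2k^2}\big(e^{2kh}-1-2kh\big)
 \qquad\hbox{as long as $q\le\rho^2$,}
\]
and afterwards $dq/dh\ge\rho^2$. On the right half-line the same formula
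holds with $k=1$, without restriction. Since $q\le K^2$,
\[
 u(1)\le\frac12\log\frac1\lambda+C,\qquad
 u(-1)\le\frac1{2k}\log\frac1\lambda+C.
\]
Moreover $|u(1)-u(-1)|\le2K$. If $k>1$, it follows that
$u'(1)^2\le C\lambda^{1-1/k}$. If $k<1$, it follows that
$u'(-1)^2\le C\lambda^{1-k}$ for small $\lambda$.

We construct functions $\eta_n$, equal to $(-1)^n/(n+1)$ near zero,
starting from $\eta_1\equiv-\frac12$. Given $\eta_n$, the previous
paragraph provides $\lambda_n<1/n$ for which the corresponding solution
satisfies
\begin{equation}\label{eq:flat}
 \big|(u_G^{\lambda_n})'\big((-1)^n\big)\big|<1/n.
\end{equation}
Changing $\eta_n$ on $(0,\rho_n)$ changes $H$ by $O(\rho_n)$ on $[-K,K]$.
By comparison, it changes $u_G^{\lambda_n}$ by $O(\rho_n/\lambda_n)$. In
view of the bound on $u''$, inequality \eqref{eq:flat} survives every such
change if $\rho_n$ is small. We choose $\rho_n$ in this way, decreasing to
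zero and such that $\eta_n$ is constant on $(0,\rho_n]$. Then we define
$\eta_{n+1}$ by modifying $\eta_n$ on $(0,\rho_n)$, keeping its absolute
value at most $1/(n+1)$ there.

The limit $\eta$ is continuous and $\eta(0^+)=0$. So the corresponding $H$
is of class $C^2$, and \eqref{eq:flat} holds for it for every $n$. If the
normalized solutions converged, their limit would solve $u''=H(u')-V$ with
$u'(-1)=u'(1)=0$. The function $p=u'$ would then solve a linear equation
$p'=b(x)p-V$ with bounded $b$. But $p(-1)=0$ and $V\ge0$, $V\not\equiv0$
force $p(1)<0$.
\end{proof}

\end{document}
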